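\documentclass[a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools,hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{exem}[theo]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rind}{Rind}
\DeclareMathOperator{\cind}{c-ind}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\car}{char}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cores}{cor}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Hr}{\mathrm{H}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Gb}{\mathbf{G}}
\newcommand{\Hb}{\mathbf{H}}
\newcommand{\Pb}{\mathbf{P}}
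\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Sb}{\mathbf{S}}
\newcommand{\Gbt}{\widetilde{\Gb}}
\newcommand{\Gt}{\widetilde{G}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Dh}{\widehat{\Dc}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}

\title{Higher extensions of generalised Steinberg representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a reductive group over a non-archimedean local field $F$ of residue characteristic $p$, and a coefficient ring $R$ in which $p$ is nilpotent.
For $R$ artinian, Hauseux, Schmidt, and Sorensen proved that the generalised Steinberg functor preserves $\mathrm{Hom}$ and $\mathrm{Ext}^1$ between admissible representations.
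We remove both finiteness assumptions.
When $\mathrm{char}(F)=p$, we prove that the functor preserves $\mathrm{Ext}^n$ for every $n$, leaving open only the type ${}^6D_4$ for $p=3$.
This fails when $\mathrm{char}(F)=0$.
The main step is the vanishing, in all positive degrees, of the continuous mod $p$ cohomology of isotropic simply connected almost-simple groups in characteristic $p$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G=\Gb(F)$, where $\Gb$ is a connected reductive group over a non-archimedean local field $F$ with residue characteristic $p$.
In the classification of \cite{AHHV}, an irreducible admissible mod $p$ representation of $G$ is built from a supersingular one by extending it to a larger Levi subgroup, tensoring with a generalised Steinberg representation, and inducing.
Hauseux, Schmidt, and Sorensen (\cite{HSS}) determined the effect of the first two operations on $\Hom$ and $\Ext^1$ between admissible representations.
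Here we consider all smooth representations and all degrees.

For a commutative ring $R$, we denote by $\Mod_G^\infty(R)$ the category of smooth $R[G]$-modules and by $\Ext_G^n$ its extension groups.
Take parabolic subgroups $\Pb=\mathbf{LU} \subseteq \Qb=\mathbf{MN}$ with $\mathbf L \subseteq \mathbf M$, and let $G'$ be the smallest normal subgroup of $G$ containing $U$.
Let $\Gbt$ be the product of those almost-simple factors of the simply connected cover of $\Gb^{\mathrm{der}}$ which do not map into $\Pb$.
These factors are isotropic, $G'$ is the image of $\Gt$, and $G=LG'$ (\cite[II.5]{AHHV}).
We may therefore regard representations of $L/(L \cap G')=G/G'$ as representations of $G$; this is the functor $\mathrm{e}_G$ of \cite{HSS}, which we omit from the notation.
With $\bar Q$ opposite to $Q$, set
\[
v \coloneqq \Ind_{\bar Q}^G(R) \Big/ \sum_{\Qb' \supsetneq \Qb} \Ind_{\bar Q'}^G(R), \qquad \St_{\bar Q}^G(\sigma) \coloneqq v \otimes_R \sigma.
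\]
As $v$ is $R$-free (\cite[Corollaire 5.6]{Ly}), the functor $\St_{\bar Q}^G$ is exact and induces maps
\begin{equation} \label{main}
\Ext_{L/(L \cap G')}^n(\sigma',\sigma) \to \Ext_G^n(\St_{\bar Q}^G(\sigma'),\St_{\bar Q}^G(\sigma)).
\end{equation}
Suppose that $p$ is nilpotent in $R$ and that $\sigma,\sigma'$ are admissible.
By \cite[Corollary 5 and Proposition 8]{HSS}, \eqref{main} is bijective for $n=0$ if $R$ is noetherian, and for $n=1$ if $R$ is artinian.

\subsection*{Results}

\begin{theo} \label{theo:main}
Assume only that $p$ is nilpotent in $R$, and let $\sigma,\sigma'$ be any smooth $R$-representations of $L/(L \cap G')$.
\begin{enumerate}
\item[(i)] The map \eqref{main} is bijective for $n \leq 1$.
\item[(ii)] Assume $\car(F)=p$. If $p=3$, assume that no factor of $\Gbt$ is a Weil restriction of a group of type ${}^6D_4$. Then \eqref{main} is bijective for all $n$.
\end{enumerate}
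\end{theo}

In case (ii), $\St_{\bar Q}^G$ is thus fully faithful on bounded derived categories.
When $\car(F)=0$, bijectivity can fail for $n=2$ (Example \ref{exem}), and it fails for $n=3$ whenever $\Gb$ is almost-simple and simply connected and $\Pb \neq \Gb$ (Proposition \ref{prop:char0}).
Part (i) removes admissibility from the results of \cite{HSS} on deformations (Corollary \ref{coro:Def}).
Part (ii) rests on the following theorem, which applies for instance to $\mathrm{SL}_r(\F_q(\!(t)\!))$ for all $r \geq 2$ and all $q$.

\begin{theo} \label{theo:acyclic}
Assume $\car(F)=p$.
Let $\Hb$ be an isotropic, simply connected, absolutely almost-simple $F$-group, not of type ${}^6D_4$ if $p=3$.
The continuous cohomology $\Hr^n(\Hb(F),\F_p)$ vanishes for all $n>0$.
\end{theo}

We do not know whether the exception is necessary.
It enters Theorem \ref{theo:main} only through Theorem \ref{theo:acyclic}.

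Higher extensions between generalised Steinberg representations were computed by Dat and Orlik (\cite{Dat,Orl}) over suitable rings in which $p$ is invertible.
For $p$ nilpotent in $R$, the groups $\Ext^1$ are studied in \cite{CDHN}, and Heyer (\cite{Hey}) has computed derived Jacquet modules by methods which require $\car(F)=0$.
When $\car(F)=p$, Hauseux (\cite{Hau}) proved that parabolic induction preserves all Yoneda extensions in the category of admissible representations.
Over a field, the case $n=0$ of (i) also follows from the absolute irreducibility of $v_{|G'}$ (compare \cite{HV}).
Theorem \ref{theo:acyclic} is classical in degree $1$, and in degree $2$ it belongs to the theory of topological central extensions (\cite{Moo,PrR}).
We know of no earlier result covering all degrees, even for $\mathrm{SL}_2$.

To prove Theorem \ref{theo:acyclic}, we follow Bendel, Nakano, and Pillen (\cite{BNP}) in using the Lang map and a filtration of a coordinate ring, here that of an Iwahori group.
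Our filtration is a derived substitute for the Peter--Weyl filtration known in characteristic $0$ (\cite{FKMO}).
We then use Demazure functors to construct an operator which fixes every class coming from $\Hb(F)$, but is locally nilpotent on each step of the filtration except the first.

\subsection*{Notations}

Lightface letters denote groups of $F$-points.
Choose a maximal split torus $\Sb \subseteq \mathbf L$ and a minimal parabolic subgroup $\mathbf B$ with $\Sb \subseteq \mathbf B \subseteq \Pb$.
Let $\Delta$ be the set of simple roots, $\Qb_J$ the standard parabolic subgroup attached to $J \subseteq \Delta$, and $\Delta_M$ the subset corresponding to $\Qb$.
The cohomology of a locally profinite group $\Gamma$ is defined by locally constant cochains.
We call $\Gamma$ \emph{acyclic} if $\Hr^n(\Gamma,\F_p)=0$ for all $n>0$.

\section{\texorpdfstring{Extension from $L$ to $G$}{Extension from L to G}}

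In this section and the next two, $R$ is arbitrary unless otherwise stated.
Let $\Gamma'$ be a closed normal subgroup of a locally profinite group $\Gamma$.
Suppose that $\Gamma$ acts with open stabilisers on a contractible simplicial complex $Y$, preserving an ordering of the vertices of each simplex, and that $\Gamma'$ has compact stabilisers and finitely many orbits of simplices.
This holds for $(\Gamma,\Gamma')=(G,G')$, with $Y$ the barycentric subdivision of the building of $\Gt$.

\begin{lemm} \label{lemm:infl}
\begin{enumerate}
\item[(i)] For $\pi$ smooth, there is a spectral sequence
\[
E_1^{a,b}=\bigoplus_{y \in \Gamma' \backslash Y_a} \Hr^b(\Gamma'_y,\pi) \Rightarrow \Hr^{a+b}(\Gamma',\pi).
\]
\item[(ii)] The derived functors of $(-)^{\Gamma'}$ on $\Mod_\Gamma^\infty(R)$ are the $\Hr^n(\Gamma',-)$.
\item[(iii)] If $\Gamma'$ is acyclic and $p$ is nilpotent in $R$, then $\Ext_{\Gamma/\Gamma'}^n(\sigma',\sigma) \to \Ext_\Gamma^n(\sigma',\sigma)$ is bijective for all $n$ and all smooth $\sigma,\sigma'$.
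\end{enumerate}
\end{lemm}

\begin{proof}
For (i), consider the double complex of equivariant locally constant maps $\Gamma'^{\,b+1} \times Y_a \to \pi$, as in \cite{CW}.
Use the contractibility of $Y$ in one direction and Shapiro's lemma in the other.

For (ii), we must show that an injective object $\pi$ has no higher $\Gamma'$-cohomology.
It stays injective on open subgroups.
Each $\Gamma'_y$ is an intersection of compact open subgroups of $\Gamma$, so $\Hr^b(\Gamma'_y,\pi)=0$ for $b>0$.
Hence $\Hr^\bullet(\Gamma',\pi)$ is computed by
\[
\Hom_{\Gamma'}(R[Y_\bullet],\pi)=\varinjlim_K \Hom_{\Gamma'K}(R[Y_\bullet],\pi),
\]
where $K \subseteq \Gamma$ is compact open; equality holds because there are finitely many $\Gamma'$-orbits.
Each complex on the right is exact in positive degrees.

In (iii), the functors $\Hr^b(\Gamma',-)$ commute with filtered colimits by (i), so $\Hr^b(\Gamma',\sigma)=0$ for $b>0$ by d\'evissage.
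Since $(-)^{\Gamma'}$ is right adjoint to the exact inflation functor, (ii) and the Grothendieck spectral sequence give the result.
\end{proof}

\section{Hecke operators} \label{sec:Hecke}

Let $\Hb$ be a parabolic subgroup of $\Gb$ containing $\Sb$, possibly $\Gb$ itself.
Let $\lambda$ be a non-trivial cocharacter of $\Sb$, and set $z \coloneqq \lambda(\varpi)$ for a uniformiser $\varpi$.
Denote by $Z \subseteq H$ the centraliser of $\lambda$, and by $U^\pm \subseteq H$ the unipotent subgroup contracted by $z^{\pm1}$.
Thus $U^-ZU^+$ is open in $H$.
For a compact open subgroup $K \subseteq H$ and $j \in \Z$, put $K_j \coloneqq z^jKz^{-j}$, $U_j^\pm \coloneqq K_j \cap U^\pm$, and $Z_0 \coloneqq K \cap Z$.
We call $K$ \emph{adapted} if
\[
K=U_0^-Z_0U_0^+, \qquad U_1^+ \subseteq U_0^+, \qquad U_1^- \supseteq U_0^-.
\]
Every compact open subgroup $Z_0$ of $Z$ comes from an adapted $K$.
Indeed, take a $Z_0$-stable lattice graded by $\lambda$ in a faithful representation of $\Hb$, and multiply $Z_0$ by a deep congruence subgroup.

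Let $K$ be adapted, and let $T$ be the endomorphism of $\cind_K^H(R)$ sending $1_K$ to $1_{Kz^{-1}K}$.
It acts on $\Hr^n(K,\pi)=\Ext_H^n(\cind_K^H(R),\pi)$, and for $j \geq 0$ we have
\begin{equation} \label{Tj}
T^j=\cores_{K \cap K_j}^K \circ z^j_* \circ \res^K_{K \cap K_{-j}}.
\end{equation}
The next lemma is a form of the comparison between compact and parabolic induction (see e.g.\ \cite{Her}).

\begin{lemm} \label{lemm:pres}
There is an exact sequence
\[
0 \to \cind_K^H(R) \xrightarrow{1-T} \cind_K^H(R) \to \cind_{U^-Z_0z^\Z}^H(R) \to 0.
\]
\end{lemm}

\begin{proof}
Put $C \coloneqq \cind_{U^-Z_0}^H(R)$.
For $l \geq j$ we have $K_lK_j=U_l^-K_j$, and the maps $1_{K_j} \mapsto 1_{K_lK_j}$ make the $\cind_{K_j}^H(R)$ an inductive system.
The maps $\phi_j : 1_{K_j} \mapsto 1_{U^-K_j}$ to $C$ are compatible with it.
We claim that they identify its colimit with $C$.

Every element of $C$ is a sum of functions supported in charts $U^-Z_0U^+h$.
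Such a function is a combination of translates of $1_{U^-Z_0U_j^+}$ for large $j$, whence surjectivity.
Now let $f \in \ker \phi_j$ have support $\Omega$, and choose $l \geq j$ with $U^- \cap \Omega\Omega^{-1} \subseteq U_l^-$.
The image of $f$ at level $l$ is left $U_l^-$-invariant, supported in $U_l^-\Omega$, and equal to $\phi_j(f)=0$ on $\Omega$.
It is therefore zero.

Left translation by $z^{-j}$ identifies the $j$th term with $\cind_K^H(R)$ and the transition maps with $T$.
So $C=\cind_K^H(R)[T^{-1}]$, with $T$ acting as left translation by $z^{-1}$.
On $C$, the map $1-T$ is injective with cokernel $\cind_{U^-Z_0z^\Z}^H(R)$.
Inverting $T$ changes neither the kernel nor the cokernel of $1-T$.
\end{proof}

The following argument uses a splitting of compact $\F_p$-vector spaces, an idea taken from \cite{Hau}.

\begin{lemm} \label{lemm:nil}
Assume $\car(F)=p$, $p$ nilpotent in $R$, and $U^+ \neq 1$.
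If $U^+$ acts trivially on $\pi \in \Mod_H^\infty(R)$, then $T$ is locally nilpotent on $\Hr^n(K,\pi)$ for all $n$.
\end{lemm}

\begin{proof}
Say $p^r=0$ in $R$.
The nilpotent group $U^+$ has $p$-power exponent, so the subgroup $A$ of its central elements killed by $p$ is non-trivial.
The groups $A_j \coloneqq A \cap U_j^+$ form a strictly decreasing sequence of compact $\F_p$-vector spaces.
As $A_{j+r}$ is a direct factor of $A_j$, restriction from $A_j$ to $A_{j+r}$ is surjective on $\Hr^\bullet(-,\pi)$.
Since $p^r$ divides the index, corestriction is zero.

Let $m \coloneqq r(n+1)$ and $\Gamma_j \coloneqq Z_0U_m^+A_j$ for $0 \leq j \leq m$.
The quotient $\Gamma_j/A_j$ does not depend on $j$.
Corestriction from $\Gamma_{j+r}$ to $\Gamma_j$ is zero on the $E_2$-terms of the Hochschild--Serre spectral sequences, so it raises the filtration on $\Hr^n$ by one.
Hence corestriction from $\Gamma_m=Z_0U_m^+$ to $\Gamma_0$ is zero on $\Hr^n$, and so is corestriction to $Z_0U_0^+$.

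Let $x \in \Hr^n(K,\pi)$.
We have $K=Z_0U_0^+(K \cap K_m)$, so \eqref{Tj} and the Mackey formula show that $T^mx$ restricts to zero on $Z_0U_0^+=\bigcap_{j \geq 0}(K \cap K_{-j})$.
It then restricts to zero on some $K \cap K_{-j}$, and $T^{j+m}x=0$ by \eqref{Tj}.
\end{proof}

\begin{coro} \label{coro:van}
Under the assumptions of Lemma \ref{lemm:nil}, let $\rho$ be a smooth representation of $U^-Z$ trivial on $U^-$ and $z$.
Then $\Ext_H^n(\cind_{U^-Z}^H(\rho),\pi)=0$ for all $n$.
\end{coro}

\begin{proof}
For $\rho=\cind_{Z_0z^\Z}^Z(R)$ this follows from Lemma \ref{lemm:pres}, because $1-T$ is bijective on $\Hr^\bullet(K,\pi)$.
Any $\rho$ has a left resolution by direct sums of such representations, and compact induction is exact.
\end{proof}

\section{Generalised Steinberg representations}

Put $i_J \coloneqq \Ind_{\bar Q_J}^G(R)$ and $r \coloneqq |\Delta \setminus \Delta_M|$.
We use the standard resolution (cf.\ \cite{Orl})
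\begin{equation} \label{resol}
0 \to R=i_\Delta \to \bigoplus_{|\Delta \setminus J|=1} i_J \to \dots \to i_{\Delta_M} \to v \to 0,
\end{equation}
in which all $J$ contain $\Delta_M$.
It is exact over any $R$.
Indeed, filter by the Bruhat cells in $\bar B \backslash G$.
The graded piece of $i_J$ at $w$ equals that of $i_\emptyset$ if $J$ contains no left descent of $w$, and is zero otherwise.
The sets $J$ contributing at $w$ thus form an interval starting at $\Delta_M$, if there are any.
Each graded piece of the complex of the $i_J$ is therefore exact except at $J=\Delta_M$.

The resolution defines a morphism $\partial : v \to R[r]$ in the derived category, whose cone is a finite extension of shifts of the $i_J$ with $J \neq \Delta$.
For $c \in \Ext_G^n(\sigma',\sigma)$ we have, up to sign,
\begin{equation} \label{partial}
\partial_*(\mathrm{id}_v \otimes c)=\partial^*(c) \quad \text{in } \Ext_G^{n+r}(v \otimes \sigma',\sigma).
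\end{equation}

\begin{lemm} \label{lemm:colim}
The functors $\Ext_G^n(v,-)$ commute with filtered colimits.
\end{lemm}

\begin{proof}
The property holds for $\cind_K^G(R)$ with $K$ compact open, and it passes to shifts, cones, and direct summands.
For any reductive $F$-group, the extended building gives a finite resolution of $R$ by finite sums of such representations.
This settles the case of $i_\Delta$.

For $J \neq \Delta$, take $\Hb=\Gb$ in \S\ref{sec:Hecke} and $\lambda$ with $\bar Q_J=U^-Z$.
Let $C_\bullet \to R$ be such a resolution for $Z$.
Its terms are free over $R[z^{\pm1}]$, so $C_\bullet/(z-1)C_\bullet$ is isomorphic in the derived category to the cone of $z-1$ on $R$, namely $R \oplus R[1]$.
Therefore $i_J$ is a summand of a finite complex of finite sums of representations $\cind_{U^-Z_0z^\Z}^G(R)$.
We conclude by Lemma \ref{lemm:pres} and \eqref{resol}.
\end{proof}

\begin{prop} \label{prop:St}
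Assume $\car(F)=p$ and $p$ nilpotent in $R$.
For $\sigma,\sigma'$ smooth and trivial on $G'$, the map $\Ext_G^n(\sigma',\sigma) \to \Ext_G^n(v \otimes \sigma',v \otimes \sigma)$ is bijective for all $n$.
\end{prop}

\begin{proof}
Let $J,J' \supseteq \Delta_M$.
Restriction and parabolic induction are exact, so
\begin{equation} \label{Frob}
\Ext_G^n(i_J \otimes \sigma',i_{J'} \otimes \sigma)=\Ext_{\bar Q_{J'}}^n(i_J \otimes \sigma',\sigma).
\end{equation}
Filter $i_J \otimes \sigma'$ by the orbits of $H \coloneqq \bar Q_{J'}$ on $\bar Q_J \backslash G$.
The graded pieces are the $\cind_{H \cap w^{-1}\bar Q_Jw}^H(\sigma')$.
The parabolic subgroup $w^{-1}\bar \Qb_Jw$ is defined by a cocharacter $\lambda$ of $\Sb$ which lifts to $\Gbt$.
Then $H \cap w^{-1}\bar Q_Jw=U^-Z$, and $G'$ contains $z$ and $U^\pm$.
By Corollary \ref{coro:van}, an orbit contributes to \eqref{Frob} only if it is a point.
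This happens only when $J' \subseteq J$ and the orbit is the base point.
Hence \eqref{Frob} vanishes if $J' \not\subseteq J$.
If $J' \subseteq J$, the inclusion $R \to i_J$ is a section of evaluation at $1$, so it identifies \eqref{Frob} with $\Ext_G^n(\sigma',i_{J'} \otimes \sigma)$.

Taking $J'=\Delta$, we find that $\partial^*$ is bijective.
For $J' \neq \Delta$, compute $\Ext_G^\bullet(v \otimes \sigma',i_{J'} \otimes \sigma)$ by the spectral sequence of \eqref{resol}.
Each row is the complex of a constant system on the interval $J' \subseteq J \subseteq \Delta$, hence is exact.
These groups therefore vanish, so $\partial_*$ is bijective.
Now apply \eqref{partial}.
\end{proof}

\section{Extensions} \label{sec:Ext}

\begin{proof}[Proof of Theorem \ref{theo:main} \textup{(i)}]
Choose $m$ such that $R$ is an algebra over $R_m \coloneqq \Z/p^m\Z$, and let $v_m$ be the analogue of $v$ over $R_m$.
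Its pullback to $\Gt$ is a generalised Steinberg representation of $\Gt$.
Apply the results of \cite{HSS} recalled after \eqref{main} to $\Gbt$, for which the quotient $G/G'$ is trivial.
For every finite $R_m$-module $A$, they give
\begin{equation} \label{rigid}
\Hom_{\Gt}(v_m,v_m \otimes A)=A, \qquad \Ext_{\Gt}^1(v_m,v_m \otimes A)=\Ext_{R_m}^1(R_m,A)=0.
\end{equation}
By Lemma \ref{lemm:colim} for $\Gbt$, these equalities hold for every $R_m$-module $A$, and $v_m$ is finitely generated under $\Gt$.

For $\pi \in \Mod_G^\infty(R)$, set $\Phi(\pi) \coloneqq \Hom_{R_m[G']}(v_m,\pi)$.
This is an $R$-representation of $G/G'$, smooth by finite generation, and $\Phi$ is right adjoint to $\St_{\bar Q}^G$.
The unit is an isomorphism by \eqref{rigid}, which proves the case $n=0$.
If $\pi$ is an extension of $v \otimes \sigma'$ by $v \otimes \sigma$, then \eqref{rigid} shows that $\Phi(\pi)$ is an extension of $\sigma'$ by $\sigma$.
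The counit $v \otimes \Phi(\pi) \to \pi$ is then an isomorphism by the five lemma, which proves the case $n=1$.
\end{proof}

\section{Restriction to an Iwahori subgroup}

Until the end of \S\ref{sec:acyclic}, we let $F=\F_q(\!(t)\!)$ and $k=\overline{\F}_q$.
The group $\Hb$ is isotropic, simply connected, and absolutely almost-simple over $F$, with maximal split torus $\Sb$.
Let $I \subseteq H$ be the stabiliser of an alcove in the apartment of $\Sb$.

\begin{prop} \label{prop:inj}
The restriction $\Hr^n(H,k) \to \Hr^n(I,k)$ is injective for all $n$.
\end{prop}

\begin{proof}
Let $(W_{\mathrm{aff}},S_{\mathrm{aff}})$ be the affine Weyl group of $H$.
The Iwahori--Hecke algebra $\Hc=\bigoplus_w kT_w$ acts on $E \coloneqq \Hr^b(I,k)$.
We have $T_sT_w=T_{sw}$ if $sw>w$, and $T_sT_w=-T_w$ otherwise.
We first show that each $x \in E$ is killed by almost all $T_w$.

The group $I$ is adapted to every non-trivial $\lambda \in X_*(\Sb)$, so $T_{\lambda(t)}$ is locally nilpotent on $E$ by Lemma \ref{lemm:nil}.
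The cocharacters in a closed Weyl chamber form a finitely generated monoid $C$, on which $\lambda \mapsto T_{\lambda(t)}$ is multiplicative.
So each element of $E$ is killed by $T_{\lambda(t)}$ for almost all $\lambda \in C$.
Suppose that $T_wx \neq 0$ for infinitely many $w$.
We may take these to be $\lambda_j(t)w'$, with $w'$ fixed and distinct $\lambda_j$ in one monoid $C$, and with the bounded quantity $\ell(\lambda_j(t)w')-\ell(\lambda_j(t))$ constant.
By Dickson's lemma, after passing to a subsequence we have $\lambda_j-\lambda_1 \in C$ for all $j$.
Then lengths add, and $T_{\lambda_j(t)w'}x=T_{(\lambda_j-\lambda_1)(t)}T_{\lambda_1(t)w'}x=0$ for large $j$, a contradiction.

Filtering $\Hc$ by length, we deduce that $E$ is a union of finite-dimensional submodules whose composition factors are characters $\chi_D$.
Here $D \subsetneq S_{\mathrm{aff}}$ is a descent set, and $\chi_D(T_s)$ is $-1$ for $s \in D$ and $0$ otherwise.

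For $J \subsetneq S_{\mathrm{aff}}$, the index of $I$ in the parahoric subgroup $K_J$ is $1$ modulo $p$.
Hence $\Hr^b(K_J,k)=e_JE$, where $e_J$ is the idempotent $\sum_{w \in \langle J \rangle} T_w$.
The $b$th row in Lemma \ref{lemm:infl} (i), for $H$ acting on its building, is thus the complex $\bigoplus_{J \subsetneq S_{\mathrm{aff}}} e_JE$, which is an exact functor of $E$.
Now $\chi_D(e_J) \neq 0$ if and only if $J \cap D=\emptyset$.
The complex of $\chi_D$ is therefore exact if $D \neq \emptyset$, and is the cochain complex of a simplex if $D=\emptyset$.
So $E_2^{a,b}=0$ for $a>0$, and $\Hr^n(H,k)=\bigcap_J e_J\Hr^n(I,k)$.
\end{proof}

\section{Loop groups}

In this section and the next, we assume that $\Hb$ splits over a tamely ramified extension.
We refer to \cite{PR} for loop groups.
There are a pinned simply connected group $\Gb_0$ and an integer $e$ prime to $p$ such that, for every $k$-algebra $A$,
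\[
L\Hb(A) \coloneqq \Hb(A(\!(t)\!))=\Gb_0(A(\!(u)\!))^\gamma.
\]
Here $u^e=t$, and $\gamma$ combines a pinned automorphism of order $e$ with $u \mapsto \zeta u$ for a primitive $e$th root of unity $\zeta$.
Let $\Tc$ be the standard maximal torus of the connected reductive $k$-group $\Gb_0^\gamma$, with character group $X$ and Weyl group $W$.
Let $(\alpha_i)_{i \in \Sigma}$ be the simple affine roots over $k(\!(t)\!)$.
Each $J \subsetneq \Sigma$ defines a parahoric subgroup $\Pc_J \subseteq L\Hb$, which is an affine $k$-group scheme.
The Iwahori group $\Ic \coloneqq \Pc_\emptyset$ is the preimage of a Borel subgroup of the reductive quotient of $\Pc_J$, and it contains the root subgroups of the $\alpha_i$.
As $\Pc_J/\Ic$ is a flag variety, Kempf's theorem and the tensor identity (\cite[II.4.5 and I.4.8]{Jan}) give
\begin{equation} \label{Kempf}
\Hr^n(\Pc_J,V)=\Hr^n(\Ic,V)
\end{equation}
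for every $\Pc_J$-module $V$.
Modules and cohomology of group schemes are always rational.

We may arrange that the $q$-Frobenius endomorphism $\varphi$ of $L\Hb$ preserves the standard apartment and alcove, with $I=\Ic^\varphi$.
If $J$ is $\varphi$-stable, then $K_J \coloneqq \Pc_J^\varphi$ is a parahoric subgroup of $H$.
Since $\Hb$ is isotropic, $\varphi$ has at least two orbits on $\Sigma$.

\begin{lemm} \label{lemm:grad}
There is an action of $\Gm$ on $L\Hb$ which preserves every $\Pc_J$, contracts $\Ic$ onto $\Tc$, and satisfies $\varphi(a \cdot g)=a^q \cdot \varphi(g)$.
\end{lemm}

\begin{proof}
The torus $\Tc^{\mathrm{ad}} \times \Gm$ acts on $L\Hb$ by conjugation and by the rotations $u \mapsto au$, and it preserves the $\Pc_J$.
The Frobenius $\varphi_0$ of the quasi-split inner form of $\Hb$ combines a pinned automorphism with the $q$th power on coefficients, so it normalises this torus.
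We have $\varphi=\mathrm{Ad}(b)\varphi_0$, where $b \in \Hb^{\mathrm{ad}}(k(\!(t)\!))$ preserves the apartment and the alcove.
By Lang's theorem for the connected N\'eron model of the maximal torus, we may replace $b$ by any lift of its class in the Iwahori--Weyl group.
Take $b=n\prod_{j=0}^{e-1}\gamma^j(\lambda(u))$, with $n$ constant and $\lambda$ a cocharacter.
Rotation multiplies $b$ by a cocharacter of $\Tc^{\mathrm{ad}}$, so $\varphi$ also normalises the torus.

The rational cocharacters of $\Tc^{\mathrm{ad}} \times \Gm$ with second component $1$ are the rational points of the apartment, and $q^{-1}\varphi$ acts on them as Frobenius does.
The cocharacter attached to $x$ has weight $\alpha(x)$ on the root subgroup of an affine root $\alpha$.
A positive multiple of the barycentre $x_0$ of the alcove has the required properties.
\end{proof}

A module over $\Ic \rtimes \Gm$, for this action, will be called \emph{graded}.
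We view a graded character $\xi=(\mu,\deg \xi) \in X \times \Z$ as an affine function on the apartment, with gradient $\mu$ and with value at $x_0$ a fixed positive multiple of $\deg\xi$.
Thus $\deg \alpha_i>0$.
The coordinate ring $\Oc(\Ic)$ lives in degrees $\leq 0$, and in a graded module the part of degree $>d$ is a submodule.

In characteristic $0$, the analogue of the next statement follows from \cite{GL}.

\begin{prop} \label{prop:Iw}
We have $\Hr^n(\Ic,k)=0$ for all $n>0$.
\end{prop}

\begin{proof}
By \eqref{Kempf}, we may replace $\Ic$ by the special parahoric subgroup $\Pc$ given by $\Pc(A)=\Gb_0(A[\![u]\!])^\gamma$.
Define ind-groups by
\[
\Lc(A)=\Gb_0(A[u,u^{-1}])^\gamma, \quad \Lc^+(A)=\Gb_0(A[u])^\gamma, \quad \Lc^-(A)=\Gb_0(A[u^{-1}])^\gamma.
\]
In this proof $\Gm$ acts by rotation, and the coefficient of $u^j$ in a coordinate of $\Gb_0$ is given weight $j$.

The ind-scheme $L\Hb/\Ic$ is reduced, hence is the union of its Schubert varieties.
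Their Demazure resolutions are rational resolutions by iterated $\mathbb P^1$-bundles (\cite[Theorems 0.2, 0.3 and \S\S8--9]{PR}).
So $\mathrm R\Gamma((L\Hb/\Ic)_A,\Oc)=A$ for every $k$-algebra $A$.
The same holds for $\mathrm{Gr} \coloneqq L\Hb/\Pc$, since $L\Hb/\Ic \to \mathrm{Gr}$ is a bundle of flag varieties.

The monomorphism of sheaves $\Lc/\Lc^+ \to \mathrm{Gr}$ is an isomorphism.
Indeed, $\ker(\Lc^- \to \Gb_0^\gamma)$ is open in $\mathrm{Gr}$, as one sees by taking $\gamma$-fixed points in the big cell of the loop group of $\Gb_0$ (\cite{Fal}).
Its translates by $\Lc(k)$ cover $\mathrm{Gr}$, because $\Lc$ contains the root subgroups of the $\pm\alpha_i$ and $\Lc(k)$ is therefore transitive on $\mathrm{Gr}(k)$.
Exchanging $u$ and $u^{-1}$ identifies $\Lc/\Lc^-$ with an affine Grassmannian of the same kind.
Thus both maps of classifying stacks
\[
B(\Lc^+ \rtimes \Gm) \to B(\Lc \rtimes \Gm) \leftarrow B(\Lc^- \rtimes \Gm)
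\]
are locally trivial with universally $\Oc$-acyclic fibres.
They induce isomorphisms on the cohomology of each character of $\Gm$.
In other words, for each $d$, the complexes of regular cochains of weight $d$ on $\Lc^+$ and on $\Lc^-$ have the same cohomology.

Now $\Lc^+$ is the union of the closed subschemes of $\Pc$ on which the coefficients of $u^j$ vanish for $j>N$.
Their ideals live in weights $>N$, so $\Lc^+$ and $\Pc$ have the same cochains of weight $d$.
On $\Lc^-$ there are no non-zero cochains of positive weight.
Hence $\Hr^n(\Pc,k)$ is concentrated in weight $0$, where it equals $\Hr^n(\Gb_0^\gamma,k)$.
This vanishes for $n>0$ (\cite[II.4.11]{Jan}).
\end{proof}

\section{Demazure functors}

For an affine $k$-group scheme $\mathcal G$, let $\Dc(\mathcal G)$ be the bounded derived category of finite-dimensional modules, and let $\Dh(\mathcal G)$ be the homotopy category of injective modules.
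The latter is compactly generated with compact objects $\Dc(\mathcal G)$, and it contains the bounded below derived category of all modules (\cite{Kra}).
The functors below extend from $\Dc$ to $\Dh$ by ind-completion, together with their adjunctions.
The \emph{weights} of an object of $\Dc(\Ic)$ are those of $\Tc$ on its cohomology.
The object is a finite extension of shifts of the corresponding characters $k_\mu$.
The same applies to $\Ic \times \Ic$ and to graded objects.

By \eqref{Kempf}, restriction $\Dc(\Pc_J) \to \Dc(\Ic)$ is fully faithful.
Its right adjoint is $\Rind$.
By Serre duality, its left adjoint is
\begin{equation} \label{Serre}
A \mapsto \Rind(A^*)^* \simeq \Rind(A \otimes \omega_J)[\dim \Pc_J/\Ic],
\end{equation}
where the character $\omega_J$ gives the canonical bundle.
Put $D_J \coloneqq \res \circ \Rind$.
We need two classical facts, valid with or without grading (\cite[II.5.2 and II.14]{Jan}).
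\begin{enumerate}
\item[(a)] $D_J$ is the composite of the $D_i$ along a reduced word for the longest element of the Weyl group of $J$.
\item[(b)] The weights of $D_ik_\mu$ lie on the segment from $\mu$ to $s_i\mu$, and the endpoints occur only if $\langle \mu,\alpha_i^\vee \rangle \leq 0$.
\end{enumerate}
Let $J_0,\dots,J_l$ be the orbits of $\varphi$ on $\Sigma$, and set $D \coloneqq D_{J_l} \cdots D_{J_0}$.
By (a), the powers of $D$ are composites $D_{i_m} \cdots D_{i_1}$ for one periodic sequence $(i_j)_{j \geq 1}$ in which every element of $\Sigma$ occurs.

Let $O \subseteq X$ be a non-zero $W$-orbit.
A \emph{path of length $m$} is a sequence $\xi_0,\dots,\xi_m$ in $O \times \Z$ such that
\[
\langle \xi_{j-1},\alpha_{i_j}^\vee \rangle \leq 0 \quad \text{and} \quad \xi_j \in \{\xi_{j-1},s_{i_j}\xi_{j-1}\} \qquad (1 \leq j \leq m).
\]
Its \emph{gain} is $\deg \xi_m-\deg \xi_0$.

\begin{lemm} \label{lemm:path}
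The gain of a path tends to infinity with its length.
The gains of two paths of the same length differ by at most a constant independent of that length.
\end{lemm}

\begin{proof}
The $\alpha_i^\vee$ span the dual of $X_\Q$ and satisfy a linear relation with positive coefficients.
So no element of $O$ pairs non-positively with all of them.
A path must therefore move at least once in each period, and each move raises the degree.
This proves the first assertion.

For the second, we use a variant of the level zero order of \cite{Lit}.
Let $\preceq$ be the order on $O \times \mathbb R$ generated by the relations $\xi \prec \xi'$, where $\xi'$ is obtained from $\xi$ by a reflection in a wall or by adding a constant, and $\xi'>\xi$ on the alcove.
Each such relation raises the degree.
In every direction there are walls on both sides of the alcove, so above any $\xi$ there are elements with any prescribed gradient in $O$.
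As $O$ is finite and the order is invariant under adding constants, there is $C$ such that
\begin{equation} \label{order}
\deg \xi' \geq \deg \xi+C \implies \xi \preceq \xi'.
\end{equation}
Given $i$, write $\xi^+$ and $\xi^-$ for the larger and the smaller of $\xi$ and $s_i\xi$.
For a generating relation $\xi \prec \xi'$, either $\xi'=s_i\xi$ or $s_i\xi \prec s_i\xi'$, since only one wall separates the alcove from its image under $s_i$.
Hence both maps $\xi \mapsto \xi^\pm$ are order-preserving.

Let $(\xi_j)$ and $(\xi'_j)$ be paths, translated so that $\deg \xi_0=1$ and $\deg \xi'_0=0$.
Put $\beta_0 \coloneqq \xi'_0$ and $\beta_j \coloneqq \beta_{j-1}^+$, using $i=i_j$ at step $j$.
By induction $\xi'_j \preceq \beta_j$.
We also have $\xi_j \not\preceq \beta_j$.
This is clear for $j=0$, and $\xi_j \preceq \beta_j$ would imply $\xi_{j-1}=\xi_j^- \preceq \beta_j^- \preceq \beta_{j-1}$.
By \eqref{order}, $\deg \xi_m>\deg \beta_m-C \geq \deg \xi'_m-C$.
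We conclude by symmetry.
\end{proof}

We now pass to $\Ic \times \Ic$, which acts on $\Oc(\Ic)$ and $\Oc(\Pc_J)$ by left and right translation.
For $\Lambda \subseteq X$, let $\Sc_\Lambda \subseteq \Dc(\Ic \times \Ic)$ consist of the objects each of whose weights $(\mu,\nu)$ satisfies $\mu \in \Lambda$ or $-\nu \in \Lambda$.

\begin{lemm} \label{lemm:fact}
Every morphism from an object of $\Sc_\Lambda$ to $\Oc(\Ic)$ factors through an object of $\Dc(\Ic \times \Ic)$ with weights in $\Lambda \times (-\Lambda)$.
\end{lemm}

\begin{proof}
Let $\mathcal C \subseteq \Dh(\Ic \times \Ic)$ be the localising subcategory generated by the characters in $\Lambda \times (-\Lambda)$, and let $\mathcal C' \subseteq \Dh(\Ic)$ be the one generated by those in $\Lambda$.
There is a triangle $\mathcal F \to \Oc(\Ic) \to \mathcal Q$ with $\mathcal F \in \mathcal C$ and $\mathcal Q$ right orthogonal to $\mathcal C$.

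For $\nu \in -\Lambda$, let $\rho_\nu$ be the right adjoint of $A \mapsto A \boxtimes k_\nu$.
It commutes with direct sums, and it sends $k_\mu \boxtimes k_{\nu'}$ to $k_\mu \otimes \mathrm{RHom}_\Ic(k_\nu,k_{\nu'})$.
Hence $\rho_\nu\mathcal F \in \mathcal C'$.
Since $\Oc(\Ic)$ is the derived induction of $k$ from the diagonal, $\rho_\nu\Oc(\Ic)=k_{-\nu}$ also lies in $\mathcal C'$.
So $\rho_\nu\mathcal Q$ lies in $\mathcal C'$ and is right orthogonal to $\mathcal C'$, which forces $\rho_\nu\mathcal Q=0$.
Arguing likewise in the other variable, we see that $\mathcal Q$ is right orthogonal to $\Sc_\Lambda$.
The given morphism therefore lifts to $\mathcal F$.
Its source is compact, so the lift factors through a compact object of $\mathcal C$.
\end{proof}

For $\Mc \in \Dh(\Ic \times \Ic)$, set
\[
h^n(\Mc) \coloneqq \Hr^n(\Ic,(\mathrm{id},\varphi)^*\Mc).
\]
Let $J$ be an orbit of $\varphi$.
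Let $\Mc'$ be the image of $\Mc$ under the left adjoint of restriction from $\Ic \times \Pc_J$, and put $\Theta_J\Mc \coloneqq \Rind_{\Ic \times \Pc_J}^{\Pc_J \times \Pc_J}\Mc'$.
After restriction to $\Ic \times \Ic$, the unit and the counit give morphisms
\[
\Mc \xrightarrow{\eta} \Mc' \xleftarrow{\epsilon} \Theta_J\Mc.
\]
Both are isomorphisms if $\Mc$ comes from $\Pc_J \times \Pc_J$.
Through $(\mathrm{id},\varphi)$, the group $\Pc_J$ acts transitively on $(\Pc_J \times \Pc_J)/(\Ic \times \Pc_J)$ with stabiliser $\Ic$.
Hence $(\mathrm{id},\varphi)^*\Theta_J\Mc=\Rind_\Ic^{\Pc_J}(\mathrm{id},\varphi)^*\Mc'$, and $h^n(\epsilon)$ is always bijective by \eqref{Kempf}.
We obtain natural maps
\[
\tau_J \coloneqq h^n(\epsilon)^{-1}h^n(\eta) : h^n(\Mc) \to h^n(\Theta_J\Mc).
\]
Put $\Theta \coloneqq \Theta_{J_l} \cdots \Theta_{J_0}$, and let $\tau : h^n \to h^n\Theta$ be the composite of the $\tau_J$.
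By \eqref{Serre},
\begin{equation} \label{box}
\Theta^N(A \boxtimes B)=D^NA \boxtimes (D^NB^*)^*.
\end{equation}

List the $W$-orbits $O_0=\{0\},O_1,O_2,\dots$ in $X$ by non-decreasing length for a $W$-invariant euclidean norm, and put $\Lambda_j \coloneqq O_0 \cup \dots \cup O_j$.
An interior point of a segment from $\mu$ to $s_i\mu$ is shorter than $\mu$.
By (b), each $D_i$ therefore preserves the property of having weights in $\Lambda_j$, and $\Theta$ preserves $\Sc_{\Lambda_j}$.

\begin{prop} \label{prop:drift}
Let $j \geq 1$, let $\Mc \in \Dc(\Ic \times \Ic)$ have weights in $\Lambda_j \times (-\Lambda_j)$, and let $x \in h^n(\Mc)$.
For large $N$, the class $\tau^Nx$ comes from an object of $\Sc_{\Lambda_{j-1}}$ mapping to $\Theta^N\Mc$.
\end{prop}

\begin{proof}
Write $\Lambda=\Lambda_{j-1}$, $O=O_j$, and $\Sc=\Sc_\Lambda$.
Let $\bar h^n(\Mc)$ be the filtered colimit of the $h^n(\mathcal N)$ over the morphisms $\Mc \to \mathcal N$ with cone in $\Sc$.
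This is a cohomological functor which vanishes on $\Sc$.
The kernel of $h^n \to \bar h^n$ consists of the classes coming from $\Sc$.
As $\Theta$ preserves $\Sc$, the map $\tau$ induces $\bar h^n \to \bar h^n\Theta$.
It suffices to show that the cohomological functor $\varinjlim_N \bar h^n\Theta^N$ vanishes on $\Mc$.
By d\'evissage, we may assume $\Mc=k_\mu \boxtimes k_\nu$ with $\mu,-\nu \in O$.

We first reduce to graded objects.
Place $k_\mu$ in degree $0$.
Localise it in $\Dh(\Ic \rtimes \Gm)$ so as to kill the characters in $\Lambda \times \Z$.
The result $A_\infty$ is a filtered colimit of compact graded objects $A$ receiving a morphism $k_\mu \to A$ whose cone has weights in $\Lambda \times \Z$.
After forgetting the grading, $A_\infty$ is right orthogonal to the shifts of the characters in $\Lambda$, because ungraded morphisms from a compact graded object are sums of homogeneous ones.
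Define $B_\infty$ and the objects $B$ in the same way from $k_\nu$ and $-\Lambda$.
By the K\"unneth formula, $A_\infty \boxtimes B_\infty$ is right orthogonal to $\Sc$.
So each morphism from an object of $\Sc$ to $\Mc$ becomes zero in some $A \boxtimes B$.
Consequently every element of $\bar h^n(\Mc)$ is represented by a class $y \in h^n(A \boxtimes B)$ for some such $A$ and $B$.

By Lemma \ref{lemm:grad}, $\varphi$ extends to the groups $\Pc_J \rtimes \Gm$, and $\varphi^*$ multiplies degrees by $q$.
The spaces $h^n(\Theta^N(A \boxtimes B))$ are thus graded.
The map $\tau$ preserves degrees, since $\eta$ and $\epsilon$ do.
We may assume that $y$ is homogeneous, of degree $d$ say.

Put $A_N \coloneqq D^NA$ and $B_N \coloneqq (D^NB^*)^*$, as in \eqref{box}.
Let $a_N$ be the largest degree of a weight of $A_N$ in $O \times \Z$, and let $b_N$ be the largest degree of a weight of $B_N$ in $(-O) \times \Z$.
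If either kind of weight is missing, then $A_N \boxtimes B_N \in \Sc$ and we are done.
The only weights of $A$ and $B^*$ in $O \times \Z$ are $(\mu,0)$ and $(-\nu,0)$.
By (b), $a_N$ and $-b_N$ are therefore gains of two paths of the same length.
Lemma \ref{lemm:path} shows that $a_N \to \infty$ while $a_N+b_N$ stays bounded.
As $q>1$, we get
\[
a_N+qb_N \to -\infty.
\]
Let $A'_N$ and $B'_N$ be the quotients of $A_N$ and $B_N$ by their parts of degree $>a_N$ and $>b_N$ respectively.
The morphism $A_N \boxtimes B_N \to A'_N \boxtimes B'_N$ has cone in $\Sc$.
The cochain complex $\Oc(\Ic)^{\otimes\bullet} \otimes A'_N \otimes \varphi^*B'_N$ lives in degrees $\leq a_N+qb_N$, which is less than $d$ for large $N$.
Then $\tau^Ny$ maps to zero in $h^n(A'_N \boxtimes B'_N)$, hence in $\bar h^n$.
\end{proof}

\section{Cohomology of simply connected groups} \label{sec:acyclic}

\begin{prop} \label{prop:tame}
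If $\Hb$ splits over a tamely ramified extension, then $H$ is acyclic.
\end{prop}

\begin{proof}
For $J \subsetneq \Sigma$ stable under $\varphi$, the Lang map identifies $\Pc_J/K_J$ with the affine scheme $\Pc_J$.
So $(\mathrm{id},\varphi)^*\Oc(\Pc_J)$ is the derived induction of $k$ from $K_J$.
Applying Shapiro's lemma to the congruence quotients and using \eqref{Kempf}, we get
\[
h^n(\Oc(\Pc_J))=\Hr^n(K_J,k).
\]
The restriction of functions $r_J : \Oc(\Pc_J) \to \Oc(\Ic)$ induces restriction from $K_J$ to $I$.

Let $n>0$ and $c \in \Hr^n(H,k)$, with restrictions $c_J \in h^n(\Oc(\Pc_J))$.
By Proposition \ref{prop:inj}, it is enough to prove $c_\emptyset=0$.
Say that $x \in h^n(\Mc)$, with $\Mc \in \Dc(\Ic \times \Ic)$, \emph{represents $c$} if some morphism $f : \Mc \to \Oc(\Ic)$ sends $x$ to $c_\emptyset$.

We claim that if $x$ represents $c$, then so does $\tau_Jx$ for each orbit $J$.
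The map $r_J$ is the counit for derived induction from $\Ic$ to $\Pc_J$ in the first variable, so this induction turns it into an isomorphism.
By \eqref{Serre}, the operations in the two variables which define $\Theta_J$ commute.
Hence $\Theta_J(r_J)$ is an isomorphism.
Consider the composite
\[
\Theta_J\Mc \xrightarrow{\Theta_Jf} \Theta_J\Oc(\Ic) \xrightarrow{\Theta_J(r_J)^{-1}} \Theta_J\Oc(\Pc_J) \xrightarrow{\eta^{-1}\epsilon} \Oc(\Pc_J) \xrightarrow{r_J} \Oc(\Ic).
\]
By naturality of $\tau_J$, the successive images of $\tau_Jx$ are $\tau_Jc_\emptyset$, $\tau_Jc_J$, $c_J$, and $c_\emptyset$.
This proves the claim.

The module $\Oc(\Ic)$ is the union of its finite-dimensional submodules.
So $c$ is represented on an object with weights in $\Lambda_j \times (-\Lambda_j)$ for some $j$.
If $j \geq 1$, the claim and Proposition \ref{prop:drift} show that $c$ is represented on an object of $\Sc_{\Lambda_{j-1}}$.
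By Lemma \ref{lemm:fact}, we may then replace $j$ by $j-1$.
Eventually $c$ is represented on an object $\Mc$ all of whose weights are zero.
By Proposition \ref{prop:Iw} and the K\"unneth formula, $\Mc$ is a direct sum of shifts of $k$, and only the summands $k[-n]$ contribute to $h^n(\Mc)$.
But $\Hom(k[-n],\Oc(\Ic))=\Hr^n(\Ic,k)=0$.
Thus $c_\emptyset=0$.
Finally, $\F_p$ is a direct summand of $k$, so $H$ is acyclic.
\end{proof}

Loop rotation is not available for wildly ramified groups.
We reach them by Smith theory, in the form provided by Lannes' functor (\cite{Lan}; see also \cite{DW,Hen}).

\begin{lemm} \label{lemm:Smith}
Let $F'/F$ be a cyclic extension of degree $p$.
If $\Hb(F')$ is acyclic, then so is $H$.
\end{lemm}

\begin{proof}
All coefficients are $\F_p$.
Put $V \coloneqq \Gal(F'/F)$.
Let a locally profinite group $\Gamma$ act on a simplicial locally profinite space $Y$.
Denote by $\Hr_\Gamma^\bullet(Y)$ the cohomology of the cosimplicial algebra of locally constant functions on the Borel construction $(\Gamma^n \times Y_n)_n$.
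This algebra is a filtered union of cochain algebras of simplicial finite sets, so $\Hr_\Gamma^\bullet(Y)$ is an unstable module over the Steenrod algebra.
Let $Y^\sharp$ be the space of pairs $(\rho,y) \in \Hom(V,\Gamma) \times Y$ such that $\rho(V)$ fixes $y$.
Evaluation gives a map $\Hr_\Gamma^\bullet(Y) \to \Hr^\bullet(V) \otimes \Hr_\Gamma^\bullet(Y^\sharp)$.
Lannes' functor $\mathrm T_V$ is left adjoint to $\Hr^\bullet(V) \otimes -$, so we get a natural map
\begin{equation} \label{Lannes}
\mathrm T_V\Hr_\Gamma^\bullet(Y) \to \Hr_\Gamma^\bullet(Y^\sharp).
\end{equation}
By \cite{Lan}, $\mathrm T_V$ is exact and commutes with colimits and suspension, and \eqref{Lannes} is bijective when $\Gamma$ is finite and $Y$ is a point.
Passing to the limit gives the case of a profinite group acting on a point (cf.\ \cite{Hen}), hence the case $Y=\Gamma/K$ with $K$ compact open.

Take $\Gamma=\Hb(F') \rtimes V$, and let $Y$ be the barycentric subdivision of the building of $\Hb(F')$.
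It is built by attaching finitely many orbits of simplices with compact open stabilisers, and $(-)^\sharp$ preserves these attachments.
By Mayer--Vietoris and the five lemma, \eqref{Lannes} is bijective for $Y$.
By hypothesis, $\Hr^\bullet(V) \to \Hr^\bullet(\Gamma)=\Hr_\Gamma^\bullet(Y)$ is bijective.
Applying $\mathrm T_V$, we deduce that $\Hr_V^\bullet(\Hom(V,V)) \to \Hr_\Gamma^\bullet(Y^\sharp)$ is bijective.

Consider the direct factor lying over $\mathrm{id}_V$.
We have $\Hr^1(F,\Hb)=1$ (\cite{BT}), so the sections of $\Gamma \to V$ form a single closed conjugacy class, with centraliser $H \times V$.
The corresponding part of $Y^\sharp$ is $\Gamma \times^{H \times V} Y^V$.
Here $Y^V$ is non-empty and convex, hence contractible.
So $\Hr^\bullet(V) \to \Hr_{H \times V}^\bullet(Y^V)=\Hr^\bullet(H) \otimes \Hr^\bullet(V)$ is bijective, and $H$ is acyclic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:acyclic}]
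Let $E/F$ be the smallest Galois extension over which $\Hb$ is an inner form of a split group.
Its Galois group embeds in $\mathfrak S_3$, and $\Hb$ splits over an unramified extension of $E$.
If $p \nmid [E:F]$, then Proposition \ref{prop:tame} applies.
Otherwise, since we have excluded the case $p=3$ and $[E:F]=6$, there is a cyclic subextension $F'/F$ of degree $p$ with $p \nmid [E:F']$.
Apply Proposition \ref{prop:tame} over $F'$, and then Lemma \ref{lemm:Smith}.
\end{proof}

\section{Higher extensions}

We return to the setting of the introduction.

\begin{proof}[Proof of Theorem \ref{theo:main} \textup{(ii)}]
Each almost-simple factor of $\Gbt$ is a Weil restriction of a group as in Theorem \ref{theo:acyclic}, so its group of points is acyclic.
Dividing out the factors one at a time, Lemma \ref{lemm:infl} shows that $\Gt$ is acyclic.
The group $G'$ is the quotient of $\Gt$ by the $F$-points of a finite group of multiplicative type.
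These have order prime to $p$, because $\car(F)=p$.
Comparing the spectral sequences of Lemma \ref{lemm:infl} (i), we see that $G'$ is acyclic.
Now \eqref{main} is the composite of the bijections of Lemma \ref{lemm:infl} (iii) and Proposition \ref{prop:St}.
\end{proof}

The assumption on $\car(F)$ is necessary for every $\Qb$.

\begin{prop} \label{prop:char0}
Assume $\car(F)=0$ and $R=\F_p$.
If $\Gb$ is almost-simple and simply connected and $\Pb \neq \Gb$, then $G/G'$ is trivial but $\Ext_G^3(v,v) \neq 0$.
\end{prop}

\begin{proof}
We have $\Gbt=\Gb$, so $G'=G$.
Take $R_m$ and $v_m$ as in \S\ref{sec:Ext}.
Call a family of groups indexed by $m$ \emph{bounded} if one power of $p$ kills all of them.
Let $\mathfrak g$ be the Lie algebra of $G$ over $\Q_p$.
By \cite{Laz}, for $K \subseteq G$ compact open, $\Hr^j(K,\Z_p)$ is finitely generated and $\Hr^j(K,\Z_p) \otimes \Q=\Hr^j(\mathfrak g,\Q_p)$, with restriction and conjugation inducing the identity.
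Passing to the limit in Lemma \ref{lemm:infl} (i), as in \cite{CW}, we get $(\varprojlim_m \Hr^3(G,R_m)) \otimes \Q=\Hr^3(\mathfrak g,\Q_p) \neq 0$.
So the groups $\Hr^3(G,R_m)$ are not bounded.

The operator $T$ of \S\ref{sec:Hecke} acts on $\Hr^j(\mathfrak g,\Q_p)$ as multiplication by $[U_0^+:U_1^+] \neq 1$.
The kernels and cokernels of $1-T$ on $\Hr^j(K,R_m)$ are therefore bounded.
By Lemma \ref{lemm:pres} and the proof of Lemma \ref{lemm:colim}, the groups $\Ext_G^j(i_J,R_m)$, computed over $R_m$, are bounded for $J \neq \Delta$.
Hence so are the kernels of $\partial^*$ on $\Hr^3(G,R_m)$.
By \eqref{partial}, $\Ext_G^3(v_m,v_m) \neq 0$ for some $m$.
By d\'evissage, $\Ext_G^3(v_m,v_1) \neq 0$ over $R_m$.

This last group equals $\Ext_G^3(v_1,v_1)$ over $\F_p$.
Indeed, a resolution of $v_m$ by sums of representations $\cind_K^G(R_m)$ stays exact modulo $p$, and injective $\F_p$-representations have no higher $K$-cohomology.
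They are thus acyclic for $\Hom_G(v_m,-)$.
\end{proof}

\begin{exem} \label{exem}
Let $F$ be a finite extension of $\Q_p(\mu_p)$, and take $\Gb=\Qb=\mathrm{SL}_2$ and $\Pb=\mathbf B$.
The $p$-fold metaplectic cover gives a non-zero class in $\Hr^2(G,\F_p)$ (\cite{Moo}).
So \eqref{main} is not surjective for $n=2$ and $\sigma=\sigma'=R=\F_p$, and the range in Theorem \ref{theo:main} (i) is optimal.
\end{exem}

\section{Deformations}

Let $\mathfrak o$ be the ring of integers of a finite extension of $\Q_p$, with residue field $\kappa$.
Let $(A,\mathfrak m)$ be a complete noetherian local $\mathfrak o$-algebra with residue field $\kappa$.
As in \cite{HSS}, a lift of a smooth $\kappa$-representation $\bar\pi$ is an $\mathfrak m$-adically complete and separated $A$-representation $\pi$, with each $\pi/\mathfrak m^j\pi$ smooth and free over $A/\mathfrak m^j$, together with an isomorphism $\pi/\mathfrak m\pi \simeq \bar\pi$.
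The isomorphism classes of lifts form a set $\Def_{\bar\pi}(A)$.
On lifts, $\St_{\bar Q}^G$ is defined by passing to the limit over $j$.
The following is \cite[Propositions 10 and 12]{HSS} when $\bar\sigma$ is admissible.

\begin{coro} \label{coro:Def}
Let $\bar\sigma$ be any smooth $\kappa$-representation of $L/(L \cap G')$, and put $\bar\pi \coloneqq \St_{\bar Q}^G(\bar\sigma)$.
Then $\St_{\bar Q}^G : \Def_{\bar\sigma}(A) \to \Def_{\bar\pi}(A)$ is bijective.
\end{coro}

\begin{proof}
Suppose first that $A$ is artinian.
Injectivity follows from full faithfulness.
A lift $\pi$ of $\bar\pi$ is a finite extension of copies of $\bar\pi$, so $\pi \simeq \St_{\bar Q}^G(\sigma)$ with $\sigma=\Phi(\pi)$, by Theorem \ref{theo:main} (i).
The $A$-module $\sigma$ is a direct summand of $\pi$, hence is free.
By full faithfulness, the isomorphism $\pi/\mathfrak m\pi \simeq \bar\pi$ comes from a unique isomorphism $\sigma/\mathfrak m\sigma \simeq \bar\sigma$.

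In general, full faithfulness shows that the lifts $\sigma_j \coloneqq \Phi(\pi/\mathfrak m^j\pi)$ satisfy $\sigma_{j+1}/\mathfrak m^j\sigma_{j+1}=\sigma_j$.
The map $\pi \mapsto \varprojlim_j \sigma_j$ is then inverse to $\St_{\bar Q}^G$.
\end{proof}

\end{document}
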